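\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Fi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathscr F}
\newcommand{\An}{\mathscr A}
\newcommand{\II}{\mathfrak I}
\newcommand{\Per}{\mathcal P}
\newcommand{\Et}{E^{\mathrm{top}}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Filtrations for proper Hamiltonian $S^1$-actions]{Filtrations on quantum cohomology\\ for proper Hamiltonian $S^1$-actions}
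\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritter and \v{Z}ivanovi\'c proved that symplectic cohomology is a localisation of quantum cohomology for manifolds with a pseudoholomorphic $\C^*$-action and a proper pseudoholomorphic map to a convex base. Keeping their weak+ monotonicity assumption, we remove both the $\C^*$-action and the map. A Hamiltonian circle action with compact fixed locus is enough, provided that its moment map is proper and bounded below. In place of a maximum principle, we collapse the orbits at infinity and bound the height of a Floer solution linearly by its energy. We then show that the localisation is determined by the ideal of compactly supported classes in quantum cohomology. Consequently symplectic cohomology does not depend on the circle action, and the filtrations induced by any two actions are interleaved, whether or not the actions commute.
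\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of the results}

\subsection{Motivation}
Let $\Fi$ be a Hamiltonian circle action on a non-compact symplectic manifold $(Y,\omega)$, with moment map $H$. When Floer theory makes sense on $Y$, the groups $HF^*(\lambda H)$ form a directed system in the slope $\lambda$, whose limit is the symplectic cohomology $SH^*(Y,\Fi)$. For $Y$ convex at infinity, Ritter \cite{R14,R16} identified this limit with the localisation of $QH^*(Y)$ at a \textbf{rotation class} $Q_\Fi$, the non-compact version of Seidel's element \cite{Sei97}. Ritter and \v{Z}ivanovi\'c \cite[Thm.~1.1]{RZ1} extended this to conical symplectic resolutions, Higgs moduli spaces and many other non-convex spaces. Their theorem has two geometric hypotheses:
\begin{enumerate}
\item[(i)] $\Fi$ extends to a $\C^*$-action that is pseudoholomorphic for a compatible $I$;
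\item[(ii)] outside a compact set there is a proper $I$-holomorphic map $\Psi$ to the positive symplectisation of a closed contact manifold, which takes the generator of $\Fi$ to the Reeb field.
\end{enumerate}
The map $\Psi$ supplies a maximum principle. We prove the theorem with neither hypothesis, and then express the answer in terms that do not involve the action.

\begin{de}
A \textbf{proper $S^1$-manifold} $(Y,\omega,\Fi)$ is a connected non-compact symplectic manifold with a Hamiltonian action of $S^1=\R/\Z$, whose moment map $H$ is proper and bounded below, and whose fixed locus is compact. We normalise $\min H=0$.

The \textbf{outer orders} are the orders $d$ of the stabilisers that occur outside every compact set. There are finitely many, and $m$ denotes the largest. The set of \textbf{outer periods} is $\Per=\bigcup_d\frac1d\Z$, and a slope $\lambda\in\R$ is \textbf{generic} if $\lambda\notin\Per$.
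\end{de}

The spaces of \cite{RZ1} are proper $S^1$-manifolds: their fixed loci are compact, and $H$ is arranged to be proper there before Floer cohomology is defined.

We work over the Novikov field $\K=\{\sum n_jT^{a_j}:a_j\to\infty\}$ with $n_j$ in any base field, and with $\Z/2$-gradings. As in \cite{RZ1}, $Y^{2n}$ is \textbf{weak+ monotone} if, on $\pi_2(Y)$, either $\omega=0$, or $c_1$ is a non-negative multiple of $\omega$, or the minimal Chern number is at least $n-1$. Put
\[
\II:=\operatorname{im}\big(H_c^*(Y;\K)\to H^*(Y;\K)\big),\qquad
\An_k:=\{x\in QH^*(Y):x\star\II^k=0\},\qquad \An_\infty:=\textstyle\bigcup_k\An_k,
\]
where powers are taken for the quantum product $\star$, and $\An_0=0$.

\begin{thm}\label{main}
Let $(Y,\omega,\Fi)$ be a weak+ monotone proper $S^1$-manifold.
\begin{enumerate}
\item The algebras $QH^*(Y)$ and $SH^*(Y,\Fi)=\varinjlim HF^*(\lambda H)$ are defined. There are maps $c_\lambda:QH^*(Y)\to HF^*(\lambda H)$ for generic $\lambda>0$, whose limit $c^*$ is a unital algebra homomorphism. They agree with those of \cite{RZ1} when \emph{(i)} and \emph{(ii)} hold. The quantum product does not depend on $\Fi$.
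\item There is a Gromov--Witten invariant $Q_\Fi\in QH^*(Y)$ such that, for $\lambda$ slightly above an integer $N\geq0$, the map $c_\lambda$ is identified with multiplication by $Q_\Fi^N$. Thus $c^*$ is surjective, its kernel is the generalised $0$-eigenspace $E_0(Q_\Fi)$, and
\[
SH^*(Y,\Fi)\cong QH^*(Y)/E_0(Q_\Fi)\cong QH^*(Y)_{Q_\Fi}.
\]
\item The subspace $\II$ is an ideal of $QH^*(Y)$, and
\begin{equation}\label{ideals}
\II^m\subset (Q_\Fi)\subset\II .
\end{equation}
Hence $SH^*(Y,\Fi)\cong QH^*(Y)/\An_\infty$. This algebra and the map $c^*$ depend only on $(Y,\omega)$.
\end{enumerate}
\end{thm}

Part (3) is new also for the spaces of \cite{RZ1}, where the dependence of $SH^*(Y,\Fi)$ on $\Fi$ is left open. Independence was proved in \cite{RZ4} for commuting algebraic actions over an affine variety.

\begin{cor}\label{cormain}
$SH^*(Y,\Fi)$ is the largest direct factor of the algebra $QH^*(Y)$ that is contained in $\II$. It vanishes if and only if every class in $\II$ is nilpotent, and its dimension is at most the rank of the intersection form of $Y$. The class $Q_\Fi$ is never invertible, so $c^*$ is never injective.
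\end{cor}

If $c_1(Y)=0$, then $QH^*(Y)$ is $\Z$-graded and $\II$ lies in positive degrees, so we recover the vanishing theorem of \cite{RZ1}. If $SH^*_+$ is defined by the cone of $c^*$, as in \cite[\S9]{RZ1}, then (2) gives $SH_+^{*-1}(Y,\Fi)\cong E_0(Q_\Fi)$.

\subsection{Comparing the filtrations of different actions}
Following \cite{RZ1}, for $p\geq0$ let
\[
\FF^\Fi_p:=\bigcap_{\text{generic }\lambda>p}\ker\big(c_\lambda:QH^*(Y)\to HF^*(\lambda H)\big).
\]

\begin{thm}\label{filt}
In the setting of Theorem \ref{main}, $\FF^\Fi_p$ is a filtration by ideals which can jump only at outer periods, and $\FF_N^\Fi=\ker(Q_\Fi^N\star)$ for integers $N$. Moreover:
\begin{enumerate}
\item $\An_{\lfloor p\rfloor}\subset\FF^\Fi_p\subset\An_{\lfloor mp\rfloor}$ for all $p\geq0$.
\item Suppose $(Y,\omega,\Fi')$ is also a proper $S^1$-manifold, with moment map $H'$, and $\limsup H/H'\leq\kappa<\infty$ at infinity. Then $\FF^\Fi_p\subset\FF^{\Fi'}_{\kappa p}$.
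\end{enumerate}
\end{thm}

By (1), any two such actions satisfy $\FF^\Fi_p\subset\FF^{\Fi'}_{mp}$, with no assumption on their moment maps. All actions that are free at infinity give the same filtration $\An_{\lfloor p\rfloor}$. By (2), the filtration depends only on the asymptotic growth of $H$. Comparisons for commuting algebraic actions were obtained in \cite{RZ4}.

\subsection{Examples of proper $S^1$-manifolds}

\begin{ex}[Negative line bundles]
Let $Y$ be the total space of $\mathcal O(-k)\to\C P^N$ with $1\leq k\leq N$, in characteristic zero. By \cite{R16}, $QH^*(Y)=\K[x]/(x^ky)$ with $y=x^{N+1-k}-(-k)^kT$. The Thom isomorphism gives $\II=(x)$. So \emph{every} action that makes $Y$ a proper $S^1$-manifold, linear or not, has $SH^*(Y,\Fi)\cong\K[x]/(y)$.

The rotation $\Fi$ of the fibres has $m=1$. Its $j$-th power has $m=j$, and $\FF^{\Fi^j}_p=\FF^\Fi_{jp}=\An_{\lfloor jp\rfloor}$ by Theorem \ref{filt}(2). So the upper bound in Theorem \ref{filt}(1) is attained for every value of $m$.
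\end{ex}

\begin{ex}[Nef line bundles]
Let $\mathcal L$ be a nef line bundle on a compact K\"ahler manifold $(Z,\sigma)$. For each $r\geq0$, the unit circle bundle of $\mathcal L^{-1}$ has a connection form $\alpha_r$ such that $\sigma+r\,d\alpha_r$ is K\"ahler. This condition is open in $r$ and convex in $\alpha_r$, so we may take $\alpha_r$ smooth in $r$ and constant near $0$. With $H=\pi|v|^2$, the form $\sigma+d(H\alpha_H)$ makes the total space of $\mathcal L^{-1}$ a proper $S^1$-manifold. No sections of powers of $\mathcal L$ are needed. For instance, Theorem \ref{main} applies to the canonical bundle of any $Z$ with $-K_Z$ nef.
\end{ex}

\begin{ex}[No convex base]\label{torus}
On the $4$-torus, let $\sigma=dx_1\wedge dx_2+dx_3\wedge dx_4$ and $e=dx_1\wedge dx_3$. Then $\sigma+re$ is symplectic for all $r$. Let $Y$ be the Hermitian line bundle with a connection form satisfying $d\alpha=e$, and let $\omega=\sigma+d(H\alpha)$ with $H=\pi|v|^2$. This is an aspherical proper $S^1$-manifold with $m=1$ and $\II=(e)$. The filtration of the $16$-dimensional algebra $QH^*(Y)$ jumps to dimension $12$ at $p=1$, and to dimension $16$ at $p=2$. Proposition \ref{nobase} shows that no choice of $I$ satisfies (i) and (ii).
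\end{ex}

\subsection{Floer theory without a maximum principle}
The analytic input is the following estimate, which needs no monotonicity assumption.

\begin{thm}\label{introheight}
Every proper $S^1$-manifold has an invariant compatible almost complex structure $J$, and a constant $C$, such that all $J$-holomorphic spheres satisfy
\[
\max H\circ u-\min H\circ u\leq C\,(1+E(u)).
\]
For a Hamiltonian $F$ equal to $\lambda H$ at infinity, with $\lambda$ generic, all Floer trajectories satisfy $\max H\circ u\leq C_F(1+E(u))$.
\end{thm}

The idea is to shrink the orbits at infinity to length $\eps$. At scale $\eps$, the manifold then looks flat, however complicated the reduced spaces are. A curve has area at least of order $\eps^2$ in each ball of that scale, and $H$ varies by about $\eps^2$ across such a ball. So raising $H$ by $1$ costs an amount of energy that does not depend on $\eps$.

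The monotonicity inequality and the graph trick that we use are due to Gromov \cite{Gr85}, see also Sikorav \cite{Sik94}. From Groman \cite{Gro23} we take the strategy of adding up local energy bounds over a sequence of regions, and of controlling cylindrical ends by a quantitative non-degeneracy condition. His theory starts from a geometrically bounded manifold, and the difficulty of checking its hypotheses is the reason given in \cite{RZ1} for not using it. We do not claim that $Y$ is geometrically bounded.

The proof of \eqref{ideals} multiplies Floer classes of negative slope. Cant \cite{Can24} used this device on convex manifolds to show that the unit of $SH^*$ comes from every negative slope once it comes from one. He also discusses the factorisation of such classes through compact cycles.

\begin{rmk}[The remaining hypotheses]
Properness of $H$ is needed for our estimate (Remark \ref{sharp}). We do not remove weak+ monotonicity. It serves only to regularise moduli spaces that are already known to be confined, and it plays no role in Sections \ref{seccollapse} and \ref{secheight}. We expect that virtual techniques would remove it, but we do not prove this.
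\end{rmk}

\section{Collapsing the orbits at infinity}\label{seccollapse}

Let $X$ generate the action, with $\omega(\cdot,X)=dH$. Fix an invariant compatible $J_0$, with metric $g_0$, and an integer $k_0$ such that all critical values of $H$ are less than $k_0-1$. The normalised gradient flow of $H$ identifies $Y^{\mathrm{out}}=\{H\geq k_0-1\}$ equivariantly with the product of a compact level set and a ray. So the stabilisers on $Y^{\mathrm{out}}$ are the finitely many groups $\Z/d$ with $d$ an outer order. Note that $\Per+1=\Per=-\Per$ and $\Per\cap(0,\frac1m)=\emptyset$.

On $Y^{\mathrm{out}}$ put $\theta=g_0(X,\cdot)/g_0(X,X)$ and $W=\ker\theta\cap\ker dH$. Let $\pi_W$ be the orthogonal projection to $W$, and let $\omega_W,g_W$ be the pull-backs of $\omega,g_0$ by $\pi_W$. Then $\omega=dH\wedge\theta+\omega_W$. For any $\eps>0$, the invariant metric
\[
g_\eps=\eps^{-2}dH^2+\eps^2\theta^2+g_W
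\]
is compatible with $\omega$. In the rescaled metric $\hat g=\eps^{-2}g_\eps$ we have
\begin{equation}\label{norms}
|X|_{\hat g}=1,\qquad |dH|_{\hat g}=\eps^2 .
\end{equation}
For integers $k\geq k_0$, define the compact \textbf{shells} $N_k=\{|H-k|\leq\frac13\}$ and $N_k'=\{|H-k|\leq\frac14\}$.

\begin{lm}\label{charts}
Fix $k$. For all sufficiently small $\eps$, every $y\in N_k'$ has the following properties.
\begin{enumerate}
\item The Euclidean ball of radius $\frac1{4m}$ in $\R^{2n}$ embeds in $(N_k,\hat g)$ with centre $y$, distorting lengths by a factor at most $2$.
\item The closed $\hat g$-ball of radius $1$ about $y$ lies in an invariant open set $O\subset N_k$. There is a map $\vartheta:O\to\R/\frac1d\Z$, for an outer order $d$, with $d\vartheta(X)=1$ and $|d\vartheta|_{\hat g}\leq2$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $y_0\in N_k'$ have stabiliser $\Z/d$. Choose a $\Z/d$-invariant slice $D$ through $y_0$, small enough that $O=S^1\cdot D\subset N_k$. The map $\R\times D\to O$, $(\vartheta,x)\mapsto\Fi_\vartheta(x)$, is a covering. Its non-trivial deck transformations shift $\vartheta$ by non-zero multiples of $\frac1d$.

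Take coordinates $(h,w)\in\R\times\R^{2n-2}$ on $D$ with $h=H$, such that $dw|_W$ is an isometry at $y_0$. Shrink $D$ so that $dw|_W$ distorts lengths by at most $\frac32$ everywhere. Then
\[
\theta=d\vartheta+a\,dh+b\cdot dw,\qquad dw\circ\pi_W=dw+b'\,dh,
\]
with bounded coefficients $a,b,b'$ that do not depend on $\eps$. In the coordinates $\vartheta$, $\hat h=\eps^{-2}h$, $\hat w=\eps^{-1}w$, this reads
\[
\eps^{-2}dH=d\hat h,\qquad \theta=d\vartheta+O(\eps),\qquad \eps^{-1}dw\circ\pi_W=d\hat w+O(\eps).
\]
So for small $\eps$, lengths for $\hat g$ are within a factor $2$ of Euclidean lengths in these coordinates.

The orbits of finitely many smaller slices $D'\Subset D$ cover $N_k'$. For small $\eps$, the Euclidean ball of radius $3$ about any point of $\R\times D'$ lies in $\R\times D$. This gives (2). It also gives (1), because $\vartheta$ varies by less than $\frac1d$ on a ball of radius $\frac1{4m}$.
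\end{proof}

For each $k$ choose $\eps_k\leq\frac15$ as in the lemma. Interpolating between the shells gives an invariant compatible metric $g$ on $Y$ that equals $g_{\eps_k}$ on $N_k$. We call $g$ a \textbf{collapsed metric}.

\begin{de}
A compatible $J$ with metric $g_J$ is \textbf{$L$-admissible} if $L^{-1}g\leq g_J\leq Lg$ on all shells. It is \textbf{admissible} if this holds for some $L\geq1$.
\end{de}

Writing $g_J=g(e^A\cdot,\cdot)$ identifies compatible almost complex structures with sections $A$ of a vector bundle, and the condition becomes $|A|\leq\log L$ on the shells. So admissible structures can be patched, joined by homotopies and perturbed generically. They are preserved by the action. No derivatives of $J$ enter the definition.

\section{Confinement of Floer solutions}\label{secheight}

\subsection{Data and energy}
Let $S$ be a connected Riemann surface with a conformal metric. A \textbf{datum} consists of a $1$-form $K$ on $S$ with values in $C^\infty(Y)$, and a family $J=(J_z)_{z\in S}$ of compatible almost complex structures. We require that
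\begin{equation}\label{standard}
K=H\gamma+\gamma'\quad\text{on }\{H\geq r_0\}
\end{equation}
for some $r_0\geq k_0$ and ordinary $1$-forms $\gamma,\gamma'$ on $S$. A \textbf{solution} is a map $u:S\to Y$ with $(du-X_K)^{0,1}=0$ and finite energy $E(u)=\frac12\int|du-X_K|^2_J$. We write $E(u;U)$ for the integral over $U\subset S$. With $\Et(u)=\int u^*\omega-d(u^*K)$, the energy identity is
\begin{equation}\label{energy}
E(u)=\Et(u)+\int_S\mathrm{curv}_K(u).
\end{equation}
The curvature is $\partial_sF\,ds\wedge dt$ if $K=F\,dt$, and it is $H\,d\gamma+d\gamma'$ where \eqref{standard} holds.

\begin{de}
The datum is \textbf{$L$-bounded at $z$} if $z$ is the centre of a coordinate disc of radius $\frac1L$, distorting lengths by a factor at most $L$, on which $|\gamma|\leq L$ and $J$ is $L$-admissible.

It is \textbf{$L$-controlled} if it is $L$-bounded at every point, and $S$ is the union of a compact set of area at most $L$ and of disjoint flat cylinders $(\text{interval})\times\R/\Z$, on each of which $\gamma=\lambda\,dt$ for a constant $\lambda$ with $\operatorname{dist}(\lambda,\Per)\geq\frac1L$.
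\end{de}

We also allow $u$ to be a section of $P\times_{S^1}Y$ for a circle bundle $P\to S$ with connection $\gamma$. The conditions above then refer to trivialisations over the discs and cylinders. As $H$ and $g$ are invariant, the proofs below are unchanged.

\subsection{The cost of crossing a shell}
We recall the monotonicity inequality in the form we need.

\begin{lm}\label{mono}
Let $\Gamma$ be a properly embedded oriented surface through the centre of an open Euclidean ball of radius $\rho$. Let $\Omega$ be a closed $2$-form on the ball with $|\Omega|\leq A$, whose restriction to $\Gamma$ is at least $A^{-1}$ times the area form. Then $\area(\Gamma)\geq\rho^2/4A^2$.
\end{lm}

\begin{proof}
Let $a(r)>0$ be the area of the part of $\Gamma$ within radius $r$, and let $\ell(r)$ be the length of its boundary. For almost all $r$ this boundary is a union of circles. Coning each circle from one of its points fills them with total area at most $\ell^2$. By Stokes' theorem $a\leq A^2\ell^2$. By the coarea formula $a'\geq\ell\geq\sqrt a/A$ almost everywhere. Now integrate, using that $a$ is increasing.
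\end{proof}

\begin{lm}\label{cross}
There is a constant $c=c(L,m)>0$ with the following property. Suppose that $K=H\gamma+\gamma'$ on $N_k$, that the datum is $L$-bounded at every point of $S'\subset S$, and that $H(u(S'))\supset[k-\frac15,k+\frac15]$. Let $U$ be the set of points within distance $1$ of $S'$ that $u$ maps to $N_k'$. Then
\[
E(u;U)+\eps_k^2\area(U)\geq c .
\]
\end{lm}

\begin{proof}
Write $\eps=\eps_k$ and $\hat\omega=\eps^{-2}\omega$. Let $z\in S'$ satisfy $|H(u(z))-k|\leq\frac15$. The product of the coordinate disc at $z$ and the chart of Lemma \ref{charts}(1) at $u(z)$ contains a concentric Euclidean ball of radius $\min(\frac1L,\frac1{4m})$. Let $U_z\subset S$ be the set over which the graph of $u$ lies in this ball. By \eqref{norms}, $|H\circ u-H(u(z))|\leq\eps^2/2$ on $U_z$. In particular $U_z\subset U$.

At a point of $U_z$ take an oriented orthonormal frame $e_1,e_2$ of $S$. The equation says that
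\[
du(e_1)=\xi+\gamma(e_1)X,\qquad du(e_2)=J\xi+\gamma(e_2)X
\]
for some vector $\xi$. Let $q=\hat\omega(\xi,J\xi)$, which is $\eps^{-2}$ times the energy density. Both $\xi$ and $J\xi$ have $\hat g$-length at most $\sqrt{Lq}$, and $|X|_{\hat g}=1$. Hence
\[
u^*\hat\omega(e_1,e_2)\geq q-2L\sqrt{Lq}\geq \tfrac12q-2L^3 .
\]
So the closed form $\Omega=\hat\omega+(2L^3+1)\,\mathrm{vol}_S$ has density at least $1+q/2$ on the graph. The area density of the graph in the product metric is at most $1+2L^2+2Lq$. Therefore Lemma \ref{mono} applies with $A$ depending only on $L$, and gives
\[
\area(U_z)+\eps^{-2}E(u;U_z)=\int_{U_z}(1+q)\geq c_0(L,m)>0 .
\]
Choose at least $\frac1{5\eps^2}$ such points $z$, with the values $H(u(z))$ spaced $2\eps^2$ apart. The sets $U_z$ are then disjoint. Summing and multiplying by $\eps^2$ proves the lemma with $c=c_0/5$.
\end{proof}

On long cylinders, the area term is itself bounded by the energy.

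\begin{lm}\label{close}
Let $Z\subset S$ be a flat cylinder on which $J$ is $L$-admissible and $\gamma=\lambda\,dt$, with $\operatorname{dist}(\lambda,\Per)\geq\frac1L$. If $K=H\gamma+\gamma'$ on $N_k$, then
\[
\eps_k^2\area(Z\cap u^{-1}N_k')\leq4L^3\,E(u;Z\cap u^{-1}N_k).
\]
\end{lm}

\begin{proof}
Suppose that the loop $x=u(s,\cdot)$ has a point $y=x(t_0)\in N_k'$. We claim that
\[
\ell:=\int_{x^{-1}N_k}|\dot x-\lambda X|_{\hat g}\,dt\geq\frac1{2L}.
\]
Assume $\ell<1$. The path $v(t)=\Fi_{-\lambda(t-t_0)}(x(t))$, for $t_0\leq t\leq t_0+1$, runs from $y$ to $\Fi_{-\lambda}(y)$. By invariance, its part in $N_k$ has $\hat g$-length $\ell$. So it stays in the unit ball about $y$, where the map $\vartheta$ of Lemma \ref{charts}(2) is defined. The values of $\vartheta$ at its endpoints differ by $\lambda$ modulo $\frac1d\Z$. Thus $2\ell\geq\operatorname{dist}(\lambda,\frac1d\Z)\geq\frac1L$, as claimed.

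By Cauchy--Schwarz and admissibility, $\int_{x^{-1}N_k}|\dot x-\lambda X|_J^2\,dt\geq\eps_k^2/4L^3$. The integrand is the energy density. Integrate over the set of such $s$, whose measure is at least $\area(Z\cap u^{-1}N_k')$.
\end{proof}

\subsection{The height estimate}

\begin{thm}\label{height}
There is a constant $C=C(L,m)$ with the following property. Let $u$ be a solution, let $r\geq r_0$, and let $S'\subset S$ be a connected set whose image meets $\{H\leq r\}$. Assume that either
\begin{enumerate}
\item[(a)] the datum is $L$-controlled, or
\item[(b)] it is $L$-bounded at every point of $S'$, and the $1$-neighbourhood of $S'$ has area at most $L$.
\end{enumerate}
Then $H\circ u\leq r+C(1+E(u))$ on $S'$.

The estimate is \textbf{local}: the assumptions on $K$ and $J$, including \eqref{standard}, are needed only on the region $\{r\leq H\leq r+C(1+E(u))\}$.
\end{thm}

\begin{proof}
The region contains $M\geq C(1+E(u))-2$ shells. If the estimate fails, Lemma \ref{cross} applies to each of them, and the resulting sets $U$ are disjoint. The sum of the area terms is at most $L$ in case (b). By Lemma \ref{close}, it is at most $L+4L^3E(u)$ in case (a). So $cM\leq(1+4L^3)E(u)+L$, which is false for large $C$.
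\end{proof}

Theorem \ref{introheight} follows by taking the almost complex structure of $g$, and letting $S$ be the round sphere or the flat cylinder.

\begin{cor}\label{compact}
Consider a family of $L$-controlled data with a common $r_0$, and with uniform bounds on $\int|d\gamma'|$ and $\int\max_{\{H\leq r_0\}}|\mathrm{curv}_K|$. Fix $r\geq r_0$. Solutions with $\Et$ bounded above lie in a common compact subset of $Y$ in each of the following cases.
\begin{enumerate}
\item We have $d\gamma\leq0$, and $u$ meets $\{H\leq r\}$.
\item The positive part $(d\gamma)_+$ is supported in a compact connected set $D$ which satisfies \emph{(b)} above with a constant $L'$. Moreover $\int(d\gamma)_+\leq1/(2C(L',m))$, and $u(D)$ meets $\{H\leq r\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $H\geq0$, \eqref{energy} gives $E(u)\leq C_0+\int H(u)\,(d\gamma)_+$ for a uniform constant $C_0$. In case (1) this bounds $E(u)$. In case (2), put $C'=C(L',m)$. Theorem \ref{height}(b) gives
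\[
E(u)\leq C_0+\frac{r+C'(1+E(u))}{2C'},
\]
which again bounds $E(u)$. Now apply Theorem \ref{height}(a) with $S'=S$, and use that $H$ is proper.
\end{proof}

The threshold in (2) involves only $L'$. So it does not deteriorate when the slopes on the cylinders approach $0\in\Per$.

\section{Symplectic cohomology of a proper $S^1$-manifold}

From now on $Y$ is weak+ monotone.

\subsection{The Floer-theoretic operations}
For generic $\lambda\in\R$, of either sign, take a non-degenerate time-dependent Hamiltonian $F$ equal to $\lambda H+\text{const}$ outside a compact set. It has finitely many $1$-orbits. Let $CF^*(F)$ be the $\K$-vector space generated by the contractible ones. We use generic admissible almost complex structures, put outputs at $s=-\infty$, and count rigid solutions with weight $\pm T^{\Et(u)}$.

For ordinary cohomology we use a Morse--Smale exhausting function $f$ with finitely many critical points. The stable manifolds of $-\nabla f$ give locally finite cycles, representing $H^*(Y)$. The unstable manifolds lie in a compact set and represent $H_c^*(Y)\cong H_{2n-*}(Y)$.

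\begin{prop}\label{package}
The following structures are defined, whenever the slopes involved are generic.
\begin{enumerate}
\item Groups $HF^*(\lambda):=H^*(CF^*(F))$, also written $HF^*(\lambda H)$, and functorial continuation maps $\psi_{\lambda',\lambda}:HF^*(\lambda)\to HF^*(\lambda')$ for $\lambda\leq\lambda'$. The space $HF^*(-\lambda)$ is dual to $HF^*(\lambda)$.
\item The unital graded-commutative algebra $QH^*(Y)$, its action on each $HF^*(\lambda)$, and PSS maps $c_\lambda:QH^*(Y)\to HF^*(\lambda)$ for $\lambda>0$. The maps $\psi$ and $c$ are $QH^*(Y)$-linear, and $\psi_{\lambda',\lambda}c_\lambda=c_{\lambda'}$.
\item Associative, graded-commutative products $HF^*(\lambda)\otimes HF^*(\lambda')\to HF^*(\lambda+\lambda')$ that are compatible with continuation, and satisfy
\begin{equation}\label{module}
c_\lambda(a)\cdot y=\psi_{\lambda+\lambda',\lambda'}(a\cdot y).
\end{equation}
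\item $QH^*(Y)$-linear isomorphisms $\mathcal S:HF^*(\lambda+1)\to HF^*(\lambda)$ that commute with continuation.
\end{enumerate}
\end{prop}

\begin{proof}
These are the standard constructions of \cite{HS95,PSS96,Sei97}, see also \cite[Ch.~12]{MS04}. They are carried out for convex manifolds in \cite{R13,R14}. Their proofs consist of transversality, gluing and Gromov--Floer compactness. They apply once we know that, in each moduli space used, the solutions with bounded $\Et$ stay in a compact set. We check that Corollary \ref{compact}(1) covers all of these moduli spaces.

The domains are spheres with at most one output end and some input ends. If the output slope is at least the sum of the input slopes, there is a form $\gamma$ with these slopes and $d\gamma\leq0$, and the set of such forms is convex. The individual slopes may have any sign. On closed spheres we take $K=0$.

The families of data that occur are of three kinds. Compact families are uniformly controlled. So are families that stretch a neck of generic slope, since the neck is one of the flat cylinders. Finally, marked points may collide, with a sphere bubbling off. Such a family is obtained on a fixed surface by inserting the almost complex structures of the bubble over smaller and smaller discs. It is uniformly controlled because no derivatives of $J$ enter the definition.

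Each solution meets a fixed compact set, because it has either an asymptotic orbit or an output marked point on an unstable manifold. If two surfaces are joined by a finite flow line, then $f$ decreases along it from an input point of the later operation to the output point of the earlier one. So confinement passes from the later surface to the earlier one.

The duality in (1) is induced by $u(s,t)\mapsto u(-s,-t)$. The map $\mathcal S$ is Seidel's, induced by $u(s,t)\mapsto\Fi_{-t}(u(s,t))$. It replaces $(F_t,J_t)$ by $(F_t\circ\Fi_t-H,\Fi_t^*J_t)$, so it preserves admissibility and $\Et$. It preserves contractibility of loops because $\Fi$ has a fixed point. It also preserves the constraint at a marked point with $t=0$, which defines the action of $QH^*(Y)$.
\end{proof}

By \eqref{module}, $c_\lambda(a)\cdot c_{\lambda'}(b)=c_{\lambda+\lambda'}(a\star b)$ and $c_\lambda(1)$ acts by continuation. So $SH^*(Y,\Fi):=\varinjlim HF^*(\lambda)$ is a unital algebra, and $c^*=\varinjlim c_\lambda$ is a unital homomorphism.

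Below, two matrices agree \textbf{modulo $T^k$} if their difference involves only exponents at least $k$.

\begin{lm}\label{stable}
If $[\lambda,\lambda']\cap\Per=\emptyset$, then $\psi_{\lambda',\lambda}$ is an isomorphism.
\end{lm}

\begin{proof}
Let $F$ have slope $\lambda$, and let $r$ be large. Put $F'=F+b(H)$, where $b=0$ on $[0,r]$, $0\leq b'\leq\lambda'-\lambda$, and $b'=\lambda'-\lambda$ at infinity. Then $F'$ has slope $\lambda'$ and the same $1$-orbits as $F$. Use the homotopy $F+\beta(s)b(H)$, with $\beta$ decreasing from $1$ to $0$, and keep $J$ independent of $s$ on $\{H\leq r\}$. Then $E\leq\Et$.

By the locality in Theorem \ref{height}, for large $r$ the solutions with $\Et\leq1$ stay in $\{H\leq r\}$. The equation is translation invariant there, so the rigid ones are the trivial cylinders. The chain map is therefore the identity modulo $T$, and it is invertible.
\end{proof}

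\subsection{Small slopes}

\begin{prop}\label{small}
Let $\delta,\eta\in(0,\frac1m)$. Then $c_\eta$ is an isomorphism, and the image of $\psi_{\eta,-\delta}$ is $c_\eta(\II)$. In particular $\II$ is an ideal.
\end{prop}

\begin{proof}
By Lemma \ref{stable} we may take $\eta=\delta$ as small as we like. We define
\[
\iota:H_c^*(Y;\K)\to HF^*(-\delta)
\]
by counting solutions on a plane with an output end of slope $-\delta$, whose origin is constrained to a compact cycle. We take $\gamma=-\delta\gamma_0$, where $d\gamma_0\leq0$ is supported in a fixed disc $D$ about the origin, and we take $J$ to be $2$-admissible near $D$. The constant $L'$ for $D$ is independent of $\delta$, and $\int(d\gamma)_+=\delta$. So Corollary \ref{compact}(2) applies for small $\delta$.

Let $j:H_c^*(Y;\K)\to H^*(Y;\K)$ be the natural map. We claim that
\begin{equation}\label{pss}
\langle c_\delta(a),\iota(b)\rangle=\pm\langle a,b\rangle,\qquad \psi_{\delta,-\delta}\,\iota=c_\delta\, j .
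\end{equation}
For the first identity, glue the two planes to a sphere, shrink the neck to a fixed length, and then deform $K$ linearly to $0$. The final count is $\langle1\star a,b\rangle$. For the second, glue the plane to a continuation cylinder, shrink the neck, and deform the datum linearly to the one defining $c_\delta$. Throughout both deformations, $(d\gamma)_+$ is supported in $D$ with integral at most $\delta$, and the centre of $D$ maps to a compact cycle. The long necks have generic slope $\pm\delta$. So Corollary \ref{compact}(2) applies, and \eqref{pss} follows by the usual cobordism argument.

By \eqref{pss} and Poincar\'e duality, $c_\delta$ and $\iota$ are injective. Since $\dim HF^*(-\delta)=\dim HF^*(\delta)$, both are isomorphisms once we know that
\begin{equation}\label{dim}
\dim HF^*(\delta)\leq\dim H^*(Y).
\end{equation}
The statement about the image then follows from the second identity in \eqref{pss}, and $\II$ is an ideal because $\psi$ and $c$ are $QH^*(Y)$-linear.

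We prove \eqref{dim} by the energy filtration, as in \cite[\S7.4]{RZ1}. For small $\delta$, the $1$-orbits of $\delta H$ are the points of the fixed components $\mathfrak F_\alpha$, and these are Morse--Bott non-degenerate. Perturb $\delta H$ near each $\mathfrak F_\alpha$ by $\tau$ times a Morse function on $\mathfrak F_\alpha$. Theorem \ref{height} is uniform in $\tau$, so Gromov--Floer compactness applies as $\tau\to0$. It shows that a trajectory either has energy bounded below independently of $\tau$, or stays near one $\mathfrak F_\alpha$ and has energy $O(\tau)$.

The trajectories of the second kind define the local Floer complexes. Their cohomology is $H^*(\mathfrak F_\alpha)$ by \cite{Poz99}, with untwisted coefficients because the linearised flow is complex linear. After rescaling the generators by powers $T^{O(\tau)}$, the full differential is the local one plus terms with positive exponents. So its rank is at least that of the local one, and $\dim HF^*(\delta)\leq\sum_\alpha\dim H^*(\mathfrak F_\alpha)$. This sum equals $\dim H^*(Y)$, because an exhausting moment map of a circle action is a perfect Morse--Bott function over any field (\cite{Fra59}, see \cite[\S3.3]{RZ1}).
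\end{proof}

\subsection{Independence of the structure at infinity}

\begin{prop}\label{indep}
The groups $HF^*(\lambda)$, with their continuation maps, PSS maps and products, do not depend on the collapsed metric. When \emph{(i)} and \emph{(ii)} hold, they agree with those of \cite{RZ1}. The quantum product on $H^*(Y;\K)$ is the same for all actions that make $(Y,\omega)$ a proper $S^1$-manifold.
\end{prop}

\begin{proof}
Let $\mathcal J'$ be the other class of almost complex structures. It consists of those admissible for another collapsed metric, or of those equal to $I$ at infinity. Membership is a condition at infinity only. So, given regular admissible data for an operation and a sequence $r_k\to\infty$, there are regular data with almost complex structures in $\mathcal J'$ that agree with them on $\{H\leq r_k\}$. By the locality in Theorem \ref{height}, the solutions below any given energy are the same for both when $k$ is large. Hence the matrices of the new operations converge $T$-adically to the matrix of the given one.

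For the quantum product this finishes the proof, because the product defined with $\mathcal J'$ is independent of $k$. No Hamiltonian is involved, so the collapsed metric defining $\mathcal J'$ may belong to another action.

For a Floer complex $CF^*(F,J)$, let $J_k\in\mathcal J'$ be the approximations. Define continuation maps $\phi_k:CF^*(F,J_k)\to CF^*(F,J_{k+1})$ using homotopies in $\mathcal J'$ that are constant on $\{H\leq r_k\}$. As in Lemma \ref{stable}, $\phi_k$ is the identity modulo $T^k$ if $r_k$ grows fast enough. So the products $\phi^{(k)}=\phi_{k-1}\cdots\phi_1$ converge to a chain isomorphism $\phi:CF^*(F,J_1)\to CF^*(F,J)$.

Let $\mu$ be one of the operations, with approximations $\mu_k$. By invariance within $\mathcal J'$, $\mu_1$ is chain homotopic to $(\phi^{(k)})^{-1}\mu_k\phi^{(k)}$, where we apply the appropriate $\phi^{(k)}$ at each end. These maps converge to $\phi^{-1}\mu\phi$. The null-homotopic maps between two finite-dimensional complexes form a $\K$-linear subspace, which is closed. So $\mu_1$ is homotopic to $\phi^{-1}\mu\phi$.
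\end{proof}

This completes the proof of Theorem \ref{main}(1).

\section{Filtration on quantum cohomology}

\subsection{The rotation class}
For $\delta\in(0,\frac1m)$ define
\[
Q_\Fi:=c_\delta^{-1}\,\mathcal S\,c_{1+\delta}(1).
\]
This is an even class, independent of $\delta$. For $N\in\Z$, identify $HF^*(N+\delta)$ with $QH^*(Y)$ by $c_\delta^{-1}\mathcal S^N$. All the maps involved are $QH^*(Y)$-linear, and $\mathcal S$ commutes with continuation. Therefore
\begin{equation}\label{rot}
\psi_{N+1+\delta,\,N+\delta}\ \text{ is identified with multiplication by }Q_\Fi\text{, for every }N\in\Z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We follow \cite{R14,R16}. By \eqref{rot}, $c_{N+\delta}$ is multiplication by $Q_\Fi^N$, and $SH^*(Y,\Fi)$ is the direct limit of copies of $QH^*(Y)$ under $Q_\Fi\star$. As $QH^*(Y)$ is finite-dimensional, it splits as $E_0(Q_\Fi)\oplus(Q_\Fi^N)$ for large $N$. Multiplication by $Q_\Fi$ is nilpotent on the first factor and invertible on the second. So $c^*$ is surjective with kernel $E_0(Q_\Fi)$, and the quotient is the localisation.

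It remains to interpret $Q_\Fi$. By \eqref{pss}, $\langle Q_\Fi,b\rangle=\pm\langle\mathcal Sc_{1+\delta}(1),\iota(b)\rangle$ for a compact cycle $b$. Glue the two planes, with the twist by $\Fi_t$ that defines $\mathcal S$. The result is the Hamiltonian fibration $P\times_{S^1}Y\to S^2$ clutched by $\Fi$, with a connection satisfying $\int d\gamma=-1$. Deform the connection linearly to one with $d\gamma\leq0$. Corollary \ref{compact}(2) applies throughout, as in the proof of \eqref{pss}. So $\langle Q_\Fi,b\rangle$ counts the holomorphic sections of this fibration that meet $b$ in a given fibre. This is the Gromov--Witten invariant of \cite{Sei97,R14}.
\end{proof}

\subsection{Compactly supported classes}

\begin{lm}\label{lift}
Let $\delta\in(0,\frac1m)$ be irrational, let $N\geq1$, and let $a\in\II^N$. There is a class $\tilde a\in HF^*(-N\delta)$ with $\psi_{\lambda,-N\delta}(\tilde a)=c_\lambda(a)$ for all generic $\lambda>0$.
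\end{lm}

\begin{proof}
For $N=1$ this follows from Proposition \ref{small} and Lemma \ref{stable}. In general we may assume $a=a_1\star\cdots\star a_N$ with $a_i\in\II$. Put $\tilde a=\tilde a_1\cdots\tilde a_N$. All slopes in this product are irrational, hence generic. For irrational $\eta\in(0,\lambda/N)$,
\[
\psi_{N\eta,-N\delta}(\tilde a)=c_\eta(a_1)\cdots c_\eta(a_N)=c_{N\eta}(a).
\]
Now apply $\psi_{\lambda,N\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Choose an irrational $\delta<\frac1m$ so close to $\frac1m$ that $\eta=1-m\delta$ lies in $(0,\frac1m)$. By \eqref{rot}, the map
\[
\psi_{\eta,\eta-1}:HF^*(-m\delta)\to HF^*(\eta)
\]
has image $c_\eta((Q_\Fi))$. This image contains $c_\eta(\II^m)$ by Lemma \ref{lift}. The map factors through $HF^*(-\delta)$, so the image is contained in $c_\eta(\II)$ by Proposition \ref{small}. This proves \eqref{ideals}.

Taking $N$-th powers and then annihilators gives
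\begin{equation}\label{sandwich}
\An_N\subset\ker(Q_\Fi^N\star)\subset\An_{mN}.
\end{equation}
So $E_0(Q_\Fi)=\An_\infty$. This ideal depends only on $(Y,\omega)$, by Proposition \ref{indep}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
For large $N$, $SH^*(Y,\Fi)$ is the direct factor $(Q_\Fi^N)\subset\II$. Any idempotent of $\II$ lies in $\II^{mN}\subset(Q_\Fi^N)$, so this is the largest such factor. By \eqref{ideals}, $Q_\Fi$ is nilpotent if and only if every class in $\II$ is. The dimension of $\II$ is the rank of the intersection form. Finally $1\notin\II$, because $H_c^0(Y)=0$. So $(Q_\Fi)$ is a proper ideal.
\end{proof}

\subsection{Bounds on the filtration}
The kernels of the $c_\lambda$ are ideals by Proposition \ref{package}(2). They change only at outer periods by Lemma \ref{stable}, and $\FF_N^\Fi=\ker(Q_\Fi^N\star)$ by \eqref{rot}.

\begin{proof}[Proof of Theorem \ref{filt}(1)]
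The lower bound follows from \eqref{sandwich}. For the upper bound, let $x\in\FF^\Fi_p$ and $N=\lfloor mp\rfloor$. Choose a generic $\lambda$ with $p<\lambda<\frac{N+1}m$, so that $c_\lambda(x)=0$. If $N=0$, then $x=0$ by Proposition \ref{small}. Otherwise, choose an irrational $\delta<\frac1m$ such that $\eta=\lambda-N\delta$ lies in $(0,\frac1m)$. For $a\in\II^N$, \eqref{module} and Lemma \ref{lift} give
\[
0=c_\lambda(x)\cdot\tilde a=\psi_{\eta,-N\delta}(x\cdot\tilde a)=x\cdot c_\eta(a)=c_\eta(x\star a).
\]
As $c_\eta$ is injective, $x\in\An_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filt}(2)]
Let $\lambda'>\kappa p$ be generic for $\Fi'$. Choose $\lambda>p$, generic for $\Fi$, with $\kappa\lambda<\lambda'$. Then $\lambda H-\lambda'H'$ is bounded above. So there are non-degenerate Hamiltonians $F$ of slope $\lambda$ for $\Fi$, and $F'$ of slope $\lambda'$ for $\Fi'$, with $F\geq1$ and $F'\geq F+2$. We write $c_F$ and $d_F$ for the chain-level PSS map and differential.

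Let $a$ be a Morse cycle representing a class in $\FF^\Fi_p$, so that $c_F(a)=d_Fy$ for some chain $y$. After multiplying by a power of $T$, we may assume that $a$ and $y$ involve only non-negative exponents. Fix $k>0$. For large $r$, choose a non-degenerate Hamiltonian $G$ with
\[
G=F\text{ on }\{H\leq r\},\qquad G=F'-1\text{ at infinity},\qquad F-1<G<F' .
\]
Equip $G$ with $\Fi'$-admissible almost complex structures that agree on $\{H\leq r\}$ with those used for $F$. Then $CF^*(G)$ is defined in the theory for $\Fi'$, and its generators include those of $CF^*(F)$.

We define the PSS maps by the data $\beta(s)F\,dt$ and $\beta(s)G\,dt$, where $\beta$ decreases from $1$ to $0$. For the latter, \eqref{energy} reads
\[
\Et(u)=E(u)+\int|\beta'(s)|\,G_t(u)\,ds\,dt .
\]
So a solution with $\Et\leq k$ has $E\leq k$, and it meets the compact set $\{\min_tF_t\leq k+1\}$, which does not depend on $r$. By the locality in Theorem \ref{height}, applied to $\Fi$, it stays in $\{H\leq r\}$ when $r$ is large. The same holds for the PSS solutions of $F$, and for the Floer trajectories of $F$ or $G$ that have energy at most $k$ and an end on an orbit of $F$. Hence
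\[
c_G(a)\equiv c_F(a)=d_Fy\equiv d_Gy\pmod{T^k}.
\]
Since $G<F'$, we can choose the continuation map $CF^*(G)\to CF^*(F')$ to involve only non-negative exponents. It takes $c_G(a)$ to a cycle cohomologous to $c_{F'}(a)$. Thus $c_{F'}(a)$ is congruent to a boundary modulo $T^k$, for every $k$. The boundaries form a closed subspace of the finite-dimensional space $CF^*(F')$, so $c_{F'}(a)$ is a boundary.
\end{proof}

\section{Two examples concerning the hypotheses}

The construction in \cite[\S6.1]{RZ1} allows (ii) to be weakened to $\Psi_*X=X_{fR}$, where $R$ is the radial coordinate of the symplectisation and $f>0$ is invariant under the Reeb flow. Example \ref{torus} lies outside that class as well.

\begin{prop}\label{nobase}
For the manifold of Example \ref{torus}, no compatible $I$ satisfies \emph{(i)} and \emph{(ii)}, even in this weaker form.
\end{prop}

\begin{proof}
Suppose that $I$ and $\Psi$ exist. Let $\Theta$ be the pull-back of the Liouville form by $\Psi$, and let $\rho=\Psi^*(fR)$. Then $\rho$ is proper, $d\Theta$ is a semi-positive $(1,1)$-form, and
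\[
\Theta(X)=\rho,\qquad d\Theta(\cdot,X)=d\rho,\qquad d\Theta(X,IX)>0 .
\]
So both $H$ and $\rho$ increase strictly along the orbits of $\R_+\subset\C^*$ near infinity. The only critical points of $H$ are on the zero section, so all other $\R_+$-orbits go to infinity.

The quotient $Z$ of the complement of the zero section by $\C^*$ is therefore identified with both $\{H=r\}/S^1$ and $\{\rho=r\}/S^1$, for large $r$. It inherits an almost complex structure from $I$. The first description identifies $Z$ with the $4$-torus, and shows that the reduced form $\sigma+re$ is compatible with this structure. In the second description, $d\Theta$ reduces to a semi-positive $(1,1)$-form $\beta$. As $\Theta/r$ is a connection form on $\{\rho=r\}$, we have $[\beta]=r[e]\neq0$. But $e\wedge\sigma=e\wedge e=0$, so $\int_Z\beta\wedge(\sigma+re)=0$. This forces $\beta=0$, a contradiction.
\end{proof}

\begin{rmk}\label{sharp}
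Let $Y=\C P^2\setminus\{q\}$, with the standard circle action that fixes $q$ and a line, oriented so that the line is the minimum of $H$. The fixed locus in $Y$ is compact and $H$ is bounded below, but $H$ is not proper. The restriction of any compatible $J$ to any compact subset of $Y$ extends to $\C P^2$. By Gromov \cite{Gr85}, the extension has a holomorphic line through $q$ and any given point of $Y$. So, whatever $J$ is chosen, curves with the area of a line run from that point out of every compact set. No local confinement as in Theorem \ref{height} is possible on this manifold.
\end{rmk}

\end{document}
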